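# A tight Erdős–Pósa bound for cycles of distinct lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph contains $k$ vertex-disjoint cycles of distinct lengths, or a set of $O(k^2)$ vertices whose deletion leaves at most $k-1$ cycle lengths. The previous bound, due to Gollin et al., was $O(k^6\operatorname{polylog}k)$. The order $k^2$ is optimal, so their conjectured bound $O(k\log k)$ is false. We also prove that treewidth is at most linear in the number of cycle lengths.

## 1. Introduction

Graphs are finite and simple, and "disjoint" means vertex-disjoint. Let $\Lambda(G)$ be the set of cycle lengths of $G$. Let $f(k)$ be the least integer such that every graph $G$ has $k$ disjoint cycles of distinct lengths, or a set $X$ of at most $f(k)$ vertices with $|\Lambda(G-X)|\le k-1$.

**Previous results.** Gollin, Gorsky, Hatzel, Hendrey, Huynh, McFarland, Sokołowski, Wiederrecht and Wollan [9] proved
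$$\Omega(k\log k)\le f(k)\le O(k^6\operatorname{polylog}k).$$
They showed that the number $k-1$ cannot be lowered, and conjectured that $f(k)=O(k\log k)$ [9, Conjecture 6.1]. Their proof also shows that treewidth $k^5\operatorname{polylog}k$ forces $k$ disjoint cycles of distinct lengths, and that treewidth $\Omega(k^2)$ forces $k$ cycle lengths. We know of no later improvement of these bounds.

**New results.** We determine the correct order in all three problems.

**Theorem 1.** *We have $f(k)=\Theta(k^2)$. More precisely, $f(k)\ge (k-1)(k+4)/2$ for all $k\ge1$, and $f(k)\le 5000k^2$ for all sufficiently large $k$.*

The lower bound is a simple observation about cliques. The upper bound comes from the following theorem.

**Theorem 2.** *There is a constant $c$ such that, for all integers $1\le h\le k$, every graph $G$ has*

- *$h$ disjoint connected subgraphs, each with at least $k$ cycle lengths, or*
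- *a set $X$ of at most $4c(h-1)k$ vertices with $\operatorname{tw}(G-X)<ck$.*

*For sufficiently large $k$ one can take $c=1000$.*

The cases $h=1$ and $h=k$ give the following.

**Corollary 3.** *Every graph satisfies $\operatorname{tw}(G)<c(|\Lambda(G)|+1)$. Every graph of treewidth at least $4ck^2$ has $k$ disjoint cycles of distinct lengths.*

Complete graphs show that both statements are tight up to the constant. Up to the constant, the first strengthens Birmelé's bound on treewidth in terms of circumference [1]. Our results are existential: [9] also gives an algorithm for its bound, and we make no algorithmic claim.

**Outline.** The main step is Proposition 11. It says that a haven of order $1000jk$ yields either $j\sqrt k$ disjoint subgraphs with $k$ cycle lengths each, or $j$ such subgraphs that can be cut off from the haven by $O(jk)$ vertices. To prove it, we embed an expander using paths, and measure the cost of a path by the number of vertices needed to cut it off. If many paths are expensive, we obtain the first outcome (Section 7). Otherwise we use the cheap paths to obtain the second (Section 8).

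## 2. Tools

Logarithms have base 2. We often identify a subgraph with its vertex set. An $A$–$B$ path meets $A$ only in its first vertex and $B$ only in its last.

A *haven of order $\theta$* in $G$ assigns to each vertex set $S$ with $|S|<\theta$ a component $\beta(S)$ of $G-S$, so that $\beta(S')\subseteq\beta(S)$ whenever $S\subseteq S'$.

Besides the theorems of Menger and Erdős–Szekeres, we use the following results.

**(T1) Erdős–Pósa [7].** A graph without $t$ disjoint cycles has a set of $O(t\log t)$ vertices meeting all cycles.

**(T2) Seymour–Thomas [14].** A graph of treewidth at least $\theta-1$ has a haven of order $\theta$.

**(T3) Rado [12].** A finite family of subsets of a matroid has an independent system of distinct representatives if, for every $t$, the union of any $t$ members has rank at least $t$.

**(T4) Hind–Oellermann [10]; see also [4].** Let a graph have a set of pairwise non-adjacent *terminals*. Suppose any two terminals are joined by $t$ paths that pairwise share no non-terminal vertex. Then, for every edge between two non-terminals, either deleting it or contracting it preserves this property.

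**(T5) Khandekar–Rao–Vazirani [11].** Let $V$ have even size $n\ge4$. For each partition of $V$ into two equal halves, fix a perfect matching between the halves. Then some sequence of $O(\log^2n)$ of these matchings forms a multigraph in which at least $|U|/2$ edges leave each set $U\subseteq V$ with $|U|\le n/2$.

Statement (T5) is the cut-matching game, played against the opponent who answers with the fixed matchings. Its use in treewidth problems follows Chekuri and Chuzhoy [3].

**(T6) [9, Lemma 2.2].** If $\operatorname{tw}(G)<w$, then $G$ has $k$ disjoint cycles of distinct lengths, or a set $X$ with $|X|\le(k-1)w$ and $|\Lambda(G-X)|\le k-1$.

For completeness, here is the argument for (T6). Root a tree-decomposition with bags of size at most $w$. Choose a cycle for which the highest bag meeting it is as deep as possible. Every cycle that meets the chosen one meets this bag. Discard all cycles that meet the bag or have the chosen length, and repeat among the remaining cycles. Either we choose $k$ cycles, or the at most $k-1$ chosen bags form $X$.

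## 3. Adding path lengths

Write $\Lambda(F;u,v)$ for the set of lengths of $u$–$v$ paths in $F$. When graphs are joined in series, these sets add. This is a standard way to produce many cycle lengths; see for example [2].

For a finite non-empty $A\subset\mathbb Z$, put $\|d\|_A=|(A+d)\setminus A|$. The use of this function goes back to Erdős and Heilbronn [6]. It satisfies $\|-d\|_A=\|d\|_A$ and $\|d+d'\|_A\le\|d\|_A+\|d'\|_A$. Also, for finite $B\subset\mathbb Z$,
$$\|b-b'\|_A\le |A+B|-|A|\qquad(b,b'\in B).\tag{1}$$

**Lemma 4.** *Every set $D$ of $t\ge1$ positive integers contains some $d$ with $\|d\|_A\ge\frac12\min(|A|,t)$.*

*Proof.* Passing to a subset of $D$, assume $t\le|A|$. If $a$ is the $i$th largest element of $A$, then at most $i-1$ elements of $a+D$ lie in $A$. Hence $\sum_{d\in D}\|d\|_A\ge\sum_{i=1}^t(t-i+1)\ge t^2/2$. ∎

**Lemma 5.** *Let $v$ be a vertex of a cycle $C$, and let $W$ be a set of $t\ge2$ other vertices of $C$. For every finite non-empty $A\subset\mathbb Z$ there is $w\in W$ with*
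$$|A+\Lambda(C;v,w)|\ge|A|+\tfrac16\min(|A|,t).$$

*Proof.* Consider the absolute difference between the lengths of the two $v$–$w$ arcs. As $w$ varies, it is zero at most once and takes each positive value at most twice. So it takes at least $\lceil(t-1)/2\rceil\ge t/3$ positive values. Apply Lemma 4 and (1). ∎

**Lemma 6.** *There is a constant $c_0>0$ with the following property. Let $Q$ be a path in $G$ with ends $u,v$, and let $Y$ be a connected subgraph disjoint from $Q$. Suppose that $t\ge3$ vertices of $Q$ have neighbours in $Y$. Then $B=\Lambda(G[Q\cup Y];u,v)$ satisfies*
$$|A+B|\ge|A|+c_0\min(|A|,t^{0.99})$$
*for every finite non-empty $A\subset\mathbb Z$.*

*Proof.* Put $\varepsilon=1/200$ and $a=\lfloor(1-\varepsilon)t/2\rfloor$. Since $2^{0.01}(1-\varepsilon)^{0.99}>1$, there is $t_0$ such that $a\ge3$ and $2a^{0.99}\ge t^{0.99}$ whenever $t\ge t_0$. Set $c_0=\min(1/t_0,\varepsilon/8)$. We use induction on $t$.

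Let $q_1,\dots,q_t$ be the given vertices, at distances $x_1<\dots<x_t$ from $u$ along $Q$. Attach them as leaves to a spanning tree of $Y$, obtaining a tree $T$. Let $T_{ij}$ be the $q_i$–$q_j$ path in $T$, and put
$$\delta_{ij}=|E(T_{ij})|-|x_i-x_j|,\qquad g=|A+B|-|A|.$$
Rerouting $Q$ along $T_{ij}$ changes its length by $\delta_{ij}$. So $\|\delta_{ij}\|_A\le g$ by (1).

Since $q_2$ is a leaf, $\delta_{12}+\delta_{23}-\delta_{13}>0$. Thus $|B|\ge2$ and $g\ge1$, which settles the case $t<t_0$.

Now let $t\ge t_0$. Let $T'$ and $T''$ be the minimal subtrees containing the first $a$ and the last $a$ of the vertices $q_i$, respectively.

Suppose $T'$ and $T''$ are disjoint. Split $Q$ at $q_a$. Apply induction to the two subpaths, with the connected subgraphs $T'-Q$ and $T''-Q$. The resulting length sets $B',B''$ satisfy $B'+B''\subseteq B$. Hence $g\ge2c_0\min(|A|,a^{0.99})$, which suffices.

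Otherwise, let $z\in T'\cap T''$. Then $z$ is none of the $q_i$, and it lies on paths $T_{ee'}$ and $T_{lr}$ with $e<e'\le a$ and $t-a<l<r$. Fix $i$ with $a<i\le t-a$. Since $T_{ee'}\subseteq T_{ei}\cup T_{e'i}$, we have $z\in T_{wi}$ for some $w\in\{e,e'\}$.

Thus $z$ separates $q_w$ from $q_i$, and $q_l$ from $q_r$. It follows that for some ordering $(l',r')$ of $\{l,r\}$, it also separates $q_w$ from $q_{l'}$, and $q_i$ from $q_{r'}$. All four tree paths in the next expression pass through $z$, so their lengths cancel:
$$\delta_{wi}+\delta_{lr}-\delta_{wl'}-\delta_{ir'}=2(x_l-x_i).$$
As $i$ varies, we obtain $t-2a\ge\varepsilon t$ distinct positive integers $d$ with $\|d\|_A\le4g$. Lemma 4 gives $g\ge\frac18\min(|A|,\varepsilon t)$, which suffices. ∎

We apply these lemmas through the following observation. Fix $\eta>0$, and suppose $|A_0|=1$ and $|A_i|\ge|A_{i-1}|+\eta\min(|A_{i-1}|,a)$ for all $i$. Each step multiplies the size by at least $1+\eta$ or adds at least $\eta a$. Therefore
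$$|A_i|\ge k\quad\text{after }O(\log k+k/a)\text{ steps}.\tag{2}$$

## 4. Ears on a path

For a path $P$, a *$P$-ear* is a non-trivial path with both ends on $P$ and with no other vertex, and no edge, in $P$.

**Lemma 7.** *The union of a path $P$ and $t\ge2$ disjoint $P$-ears contains $\Omega(t/\log t)$ disjoint cycles, each containing one of the ears.*

*Proof.* The union has maximum degree at most 3 and cycle space of dimension $t$. So at least $t/3$ vertices are needed to meet all cycles. Apply (T1), and note that every cycle contains an ear. ∎

**Lemma 8.** *For every integer $L\ge1$, the union of a path $P$ and $t$ disjoint $P$-ears contains $\lfloor t/(32L^4)\rfloor$ disjoint paths, each containing $L$ of the ears.*

*Proof.* Assume $t\ge32L^4$ and put $d=8L^3$. The *span* of an ear is the subpath of $P$ between its ends. If at least $t/d$ ears have pairwise disjoint spans, join them along $P$ in consecutive groups of $L$.

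Otherwise, note that intersecting spans share an edge, since all ends are distinct. By the min–max theorem for intervals, fewer than $t/d$ edges of $P$ suffice to include an edge of every span. Delete these edges, and at most $2t/d$ more, so that each remaining subpath of $P$ contains at most $d$ ends of ears. The subpaths and the ears form a loopless multigraph with $t$ edges, maximum degree at most $d$, and at most $4t/d=t/(2L^3)$ vertices.

While at least $t/2$ edges remain, we find a path as follows.

- If two subpaths are joined by $L^2$ ears, then by Erdős–Szekeres some $L$ of these occur in the same or in opposite order on the two subpaths. A zigzag path contains all $L$.
- Otherwise, the underlying simple graph has at least $L$ times as many edges as vertices. It then has a subgraph of minimum degree at least $L$, and so a path with $L$ edges. This lifts to a path containing $L$ ears.

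Delete the at most $L+1$ multigraph vertices used. This removes at most $16L^4$ edges, so the process yields at least $t/(32L^4)$ disjoint paths. ∎

## 5. Havens and rank

Let $\beta$ be a haven of order greater than $2N$, where $N\ge1$. The *rank* $r(U)$ of a vertex set $U$, *truncated at $N$*, is the least size of a set $S$ with $|S|<N$ and $U\cap\beta(S)=\emptyset$. If there is no such set, $r(U)=N$. The next lemma is a version of the tangle matroid of Robertson and Seymour [13].

**Lemma 9.** *The function $r$ is the rank function of a matroid. Any two sets of rank at least $t$ are joined by $t$ disjoint paths.*

*Proof.* Clearly $r$ is monotone and $0\le r(U)\le|U|$. Submodularity for $U_1,U_2$ is immediate if either has rank $N$. Otherwise, let $S_i$ attain $r(U_i)$ and put $K_i=\beta(S_i)$.

Write $\partial K$ for the set of vertices outside $K$ with a neighbour in $K$. For $K\in\{K_1\cap K_2,K_1\cup K_2\}$ we have $\partial K\subseteq S_1\cup S_2$. So $\beta(\partial K)$ contains $\beta(S_1\cup S_2)$, which lies in $K$. Hence $\beta(\partial K)\subseteq K$. By submodularity of $|\partial K|$,
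$$r(U_1\cup U_2)+r(U_1\cap U_2)\le|\partial(K_1\cap K_2)|+|\partial(K_1\cup K_2)|\le|S_1|+|S_2|.$$

Finally, if $|Z|<t$, then the connected graph $\beta(Z)$ meets every set of rank at least $t$. Menger's theorem gives the paths. ∎

From now on, "independent" refers to this matroid. The next lemma is in the spirit of the constructions of highly connected sets in [5].

**Lemma 10.** *Let $\beta$ be a haven of order greater than $3N$ in $G$. There are a set $S$ of $N$ vertices, a path $P$ disjoint from $H=\beta(S)$, and $N$ disjoint $P$–$H$ paths with the following property. Their ends in $H$ form an independent set for the haven $\gamma(Y)=\beta(S\cup Y)$ of $H$, with rank truncated at $N$.*

*Proof.* First use the rank of $\beta$, truncated at $N$. Suppose that every path has rank less than $N$. For a possibly empty path $P$, choose $Z$ with $|Z|<N$ and $P\cap\beta(Z)=\emptyset$. Let $K(P)$ be the component of $G-P$ containing $\beta(Z)$. This does not depend on $Z$, because $\beta(Z)\cap\beta(Z')\supseteq\beta(Z\cup Z')$.

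If we extend $P$ by a vertex $v\in K(P)$, then $K(P+v)$ is a component of $K(P)-v$, and so contains a neighbour of $v$. Starting from the empty path, we can therefore extend forever, which is absurd.

So there is a minimal path $P$ of rank $N$. Let $v$ be an end of $P$. Adding $v$ to a set attaining the rank of $P-v$ gives a set $S$ with $|S|=N$ and $P\cap\beta(S)=\emptyset$. Put $H=\beta(S)$.

For $|Z|<N$, the graph $\beta(Z)$ meets both $P$ and $H$, and hence contains a $P$–$S$ path. Thus there are $N$ disjoint $P$–$S$ paths. They avoid $H$, since $\partial H\subseteq S$.

We claim that, for each $S'\subseteq S$, the neighbours of $S'$ in $H$ have $\gamma$-rank at least $|S'|$. Otherwise there is $Y\subseteq H$ with $|Y|<|S'|$ such that $S'$ has no neighbour in $\gamma(Y)$. Put $Z=(S\setminus S')\cup Y$. Then $\gamma(Y)$ is a component of $G-Z$, so it equals $\beta(Z)$. As $|Z|<N$, this contradicts the rank of $P$.

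By (T3), $S$ can be matched to an independent set in $H$. Extend the $P$–$S$ paths by the matching edges. ∎

## 6. The main proposition, and the proofs of the theorems

Fix $k$. Call a graph *rich* if it is connected and has at least $k$ cycle lengths. Let $\nu(G)$ be the maximum number of disjoint rich subgraphs of $G$.

**Proposition 11.** *There is $k_0$ such that the following holds for $k\ge k_0$ and $1\le j\le k$. If $\nu(G)<j\sqrt k$ and $\beta$ is a haven of order $1000jk$ in $G$, then some set $Z$ with $|Z|<1000jk$ satisfies $\nu(G-\beta(Z))\ge j$.*

We prove this in Sections 7 and 8. The theorems follow by recursion on separators (compare [8]), carried out at two scales.

**Lemma 12.** *Let $k\ge k_0$, $1\le j\le k$ and $\nu(G)<j\sqrt k$. There is a set $X$ with $|X|\le2000k\,\nu(G)$ such that every component $K$ of $G-X$ has $\nu(K)<j$.*

*Proof.* If $\nu(G)<j$, take $X=\emptyset$. Put $\theta=1000jk$. For $\nu(G)\ge j$ we prove the stronger bound $|X|\le\theta(2\nu(G)/j-1)$ by induction on $\nu(G)$.

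We claim that, for some $S$ with $|S|<\theta$, every component $K$ of $G-S$ satisfies $\nu(K)<j$ or $\nu(K)\le\nu(G)-j$. Otherwise, each $S$ with $|S|<\theta$ has a component $\beta(S)$ violating both inequalities. It is the unique component of $G-S$ with $\nu\ge j$, so $\beta$ is a haven of order $\theta$. Proposition 11 gives $Z$ with $\nu(\beta(Z))\le\nu(G)-j$, a contradiction.

Take $S$ as claimed, and let $K_1,\dots,K_t$ be the components of $G-S$ with $\nu(K_i)\ge j$. Induction gives a suitable set $X$ with
$$|X|\le\theta+\sum_{i=1}^t\theta\bigl(2\nu(K_i)/j-1\bigr).$$
This is at most $\theta(2\nu(G)/j-1)$. For $t=0$ use $\nu(G)\ge j$; for $t=1$ use $\nu(K_1)\le\nu(G)-j$; and for $t\ge2$ use $\sum_i\nu(K_i)\le\nu(G)$. ∎

*Proof of Theorem 2.* Let $k\ge k_0$ and suppose $\nu(G)<h\le k$. Apply Lemma 12 with $j=\lceil\sqrt k\rceil$. Every remaining component has $\nu<\sqrt k$, so we can apply Lemma 12 to each of them with $j=1$.

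In total we delete a set $X$ of at most $4000k(h-1)$ vertices, and $\nu(G-X)=0$. By Proposition 11 with $j=1$, the graph $G-X$ has no haven of order $1000k$. By (T2), its treewidth is less than $1000k$.

For $k<k_0$, use the result for $k_0$. Thus $c=1000k_0$ works for all $k$. ∎

*Proof of Theorem 1.* Apply Theorem 2 with $h=k$. In the first outcome, greedily choose cycles of distinct lengths, one from each subgraph. In the second, apply (T6) to $G-X$. This gives $f(k)\le5ck(k-1)$.

For the lower bound, $k$ disjoint cycles of distinct lengths need at least $3+4+\dots+(k+2)=k(k+5)/2$ vertices. So the complete graph on $k(k+5)/2-1$ vertices has no such cycles. To leave at most $k-1$ cycle lengths we must leave at most $k+1$ vertices. Hence we must delete at least $(k-1)(k+4)/2$. ∎

## 7. Expensive paths give many rich subgraphs

### Set-up for Proposition 11

Let $G,\beta,j,k$ be as in the proposition. Throughout, $k$ is sufficiently large, and all estimates are uniform in $j$ and $G$. Put
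$$\ell=\lceil\log k\rceil,\qquad b=\lceil k/\ell\rceil,\qquad p=18\ell,\qquad n=6jpb,\qquad N=3n/2,$$
$$m=2\lceil n/\ell^5\rceil,\qquad x=\lceil n/\ell^{12}\rceil,\qquad \sigma=\lceil k^{0.99}\rceil.$$
Then $108jk\le n\le216jk$. In particular, $3N<1000jk$, $\log n=O(\ell)$ and $\sigma=o(x)$.

Take $S,P,H,\gamma$ from Lemma 10. From now on, $r$ is the rank of $\gamma$, truncated at $N$. Let $W$ be the independent set of ends in $H$ of the $N$ paths. For $w\in W$, call the corresponding $P$–$H$ path its *tail*, and the end of the tail on $P$ its *foot*.

Order $W$ by the positions of the feet. Let $W_1$ consist of the first $n$ vertices and $W_2$ of the last $n/2$. Let $P_1,P_2$ be disjoint subpaths of $P$ containing their respective feet.

A *link* is a path in $H$ with one end in $W_1$ and the other in $W_2$. For $Y\subseteq H$ with $|Y|<N$, independence gives $|W\setminus\gamma(Y)|\le|Y|$. A link that avoids $Y$ and has an end in $\gamma(Y)$ lies in $\gamma(Y)$. Hence
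$$\text{in any family of disjoint links, at most $2|Y|$ are not contained in $\gamma(Y)$.}\tag{3}$$

**Lemma 13.** *For every family $\mathcal Q$ of $m$ disjoint links, there is $X\subseteq H$ with $|X|\le x$ such that at least $m/100$ links $Q\in\mathcal Q$ satisfy $r(X\cup Q)<r(X)+\sigma$.*

*Proof.* Suppose not. We will contradict $\nu(G)<j\sqrt k$. Extend each link of $\mathcal Q$ by the tails of its two ends. This gives $m$ disjoint $P_1$–$P_2$ paths, which we call *rungs*.

**Step 1: pairing the rungs.** Split $\mathcal Q$ into two equal halves. Their ends in $W_1$ form two independent sets, which by Lemma 9 are joined by $m/2$ disjoint paths in $H$. Each path has a subpath that goes from its starting link to a different link and has no inner vertex on any link of $\mathcal Q$. These $m/2$ *connectors* are disjoint and start on distinct links.

A random partition of $\mathcal Q$ into two classes shows that we can retain at least $m/8$ connectors, all going from the first class to the second. Consider a link of the second class on which $t\ge1$ retained connectors end. If $t=1$, keep this connector. If $t\ge2$, join consecutive pairs of connectors along the link, obtaining $\lfloor t/2\rfloor\ge t/3$ disjoint paths between links of the first class.

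We obtain at least $m/24$ disjoint *frames*. Each consists of two rungs and a path in $H$ that joins them and meets them only in its ends. The *core* of a frame is its part in $H$. Frames have the following properties.

- The core contains a link of $\mathcal Q$, and its vertices can be partitioned into at most three paths.
- The frame is the union of a $P_1$-ear and a $P_2$-ear.
- For $i=1,2$, the frame contains a path from an inner vertex of its $P_i$-ear to $P_{3-i}$ that meets this ear only in its first vertex. Fix one such path and call it the *stem* of the ear.

The rest of the proof is symmetric in $P_1$ and $P_2$.

**Step 2: many connections between frames.** Put $g=\lfloor x/\sigma\rfloor$. While at least $m/100+g$ frames are ungrouped, form a *group* of $g$ frames as follows.

Start with $X=\emptyset$. By our supposition, some ungrouped frame has a core $J$ with $r(X\cup J)\ge r(X)+\sigma$. Put this frame in the group, and add $\sigma$ vertices of $J$ to $X$, keeping $X$ independent. Do this $g$ times; throughout, $|X|\le x$. Call the resulting $g\sigma$ vertices *marked*.

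Discard the ungrouped frames. There remain $m_0$ frames, where $m/40\le m_0\le m$. The number $\mu=m_0/g$ of groups satisfies $2\le\mu=O(\sigma\ell^7)$.

For each group, add to $H$ a new terminal adjacent to its marked vertices. By Lemma 9, any two terminals are joined by $g\sigma$ internally disjoint paths. Apply (T4) until no two non-terminals are adjacent. The non-terminals now correspond to disjoint connected subgraphs of $H$, which we call *cells*.

On a path between terminals, the second vertex is a cell and the third is a terminal. So each terminal is adjacent to $g\sigma$ distinct cells, each adjacent to another terminal. Thus the marked vertices of a group lie in distinct cells, and each of these cells also contains a marked vertex of another group.

For each marked vertex, choose in its cell a *leg*: a path from the frame of that vertex to a different frame, with no inner vertex in any frame. Each frame has $\sigma$ legs, lying in distinct cells. Each cell contains at most $\mu$ legs.

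Colour the frames red and blue so that at least $m_0\sigma/4$ legs go from red to blue. This is possible by random colouring. By symmetry, assume that at least half of these legs start on $P_1$-ears. Then at least $m_0/16$ red frames have at least
$$s=\lceil\sigma/16\rceil$$
such legs each. Let $\mathcal E$ be the set of $P_1$-ears of these frames, so $|\mathcal E|=\Omega(m)$. Retain exactly $s$ such legs for each ear in $\mathcal E$.

Partition the blue cores into a family $\mathcal R$ of at most $3m$ paths. Within each cell, take the union of the retained legs with their first vertices removed. This union avoids the red frames, and each of its components contains a vertex of $\mathcal R$. So it can be partitioned into connected sets, each containing exactly one vertex of $\mathcal R$. For a vertex $y$ of $\mathcal R$, let $U_y$ be the set containing it, or $\{y\}$ if there is none.

The sets $U_y$ are disjoint, connected, contained in $H$, and disjoint from the red frames. The first edge of a retained leg joins its ear to some $U_y$. Call this edge a *spoke to $y$*. By the properties of cells:

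- the $s$ spokes of an ear start at distinct vertices and go to distinct vertices $y$;
- each vertex $y$ receives at most $\mu$ spokes.

An *interval* is a subpath $I$ of a member of $\mathcal R$. The set $U_I=\bigcup_{y\in I}U_y$ is connected.

**Step 3: constructing handles.** A *handle* is a connected subgraph $F$ that contains exactly two vertices $u,v$ of $P_2$, no edge of $P_2$, and has $|\Lambda(F;u,v)|\ge k$. We claim that there are $M=\lceil m/k^{0.3}\rceil$ disjoint handles.

Put $\lambda=\lceil k^{0.96}\rceil$. Sweep along each path of $\mathcal R$. Repeatedly cut off the shortest initial interval that receives $\lambda$ spokes from some unassigned ear of $\mathcal E$, and assign it to one such ear. Including the leftover pieces, this partitions $\mathcal R$ into at most $4m$ intervals. Each interval receives at most $\lambda$ spokes from each ear that is never assigned.

*Case 1: at least half of the ears are assigned.* Put $L=\lceil k^{0.06}\rceil$. By Lemma 8, the union of $P_1$ and the assigned ears contains $\Omega(m/k^{0.24})\ge M$ disjoint paths, each containing $L$ assigned ears.

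On each path, take the portion between the stems of the first and last of these ears, and add those two stems. This gives a $P_2$-ear containing $L-2$ assigned ears in full. For each of these $L-2$ ears $E$, add the graph $G[E\cup U_I]$, where $I$ is the interval assigned to $E$.

The resulting subgraphs are disjoint, and in each of them the $L-2$ ears can be rerouted independently. Since $\lambda^{0.99}\ge k^{0.95}$, Lemma 6 and (2) show that $O(k^{0.05})$ ears suffice to produce $k$ path lengths. So these subgraphs are handles.

*Case 2: at least half of the ears are unassigned.* By Lemma 7, the union of $P_1$ and the unassigned ears contains $t=\Omega(m/\ell)$ disjoint cycles. Choose one ear in each cycle. This gives each cycle a stem and $s$ spokes. Ignore all other spokes.

Refine the intervals by repeatedly cutting off a shortest initial subinterval that receives at least $s$ spokes in total. This happens at most $t\le m$ times. We now have at most $5m$ intervals. Each receives at most $s+\mu=O(s\ell^7)$ spokes, of which at most $\lambda$ come from any one cycle. Regard the spokes as the $ts$ edges of a bipartite multigraph between cycles and intervals.

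Put $q=\lceil k^{0.02}\rceil$. We construct handles one at a time, each from $q$ cycles, their stems and spokes, and the sets $U_I$ of $q-1$ intervals. Suppose fewer than $M$ have been constructed. Delete the cycles and intervals already used. Then repeatedly delete cycles with fewer than $s/2$ remaining edges, and intervals with fewer than $q$ distinct remaining neighbours. The number of edges lost is at most
$$O(Mqs\ell^7)+\tfrac12ts+5mq\lambda=\bigl(\tfrac12+o(1)\bigr)ts,$$
because $ts=\Omega(mk^{0.99}/\ell)$. So a non-empty multigraph remains, and we work in it.

Choose a cycle $C_1$. Let $v_1$ be the vertex where its stem starts, and put $A_0=\{0\}$. Suppose $i<q$ and we have chosen distinct cycles $C_1,\dots,C_i$, distinct intervals $I_1,\dots,I_{i-1}$, and a vertex $v_i\in C_i$.

At least $s/2-q\lambda-1\ge s/4$ spokes of $C_i$ start at a vertex other than $v_i$ and go to a new interval. By Lemma 5, one of them starts at a vertex $w_i$ such that $A_i=A_{i-1}+\Lambda(C_i;v_i,w_i)$ satisfies
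$$|A_i|\ge|A_{i-1}|+\tfrac16\min(|A_{i-1}|,s/4).$$
Let $I_i$ be the interval receiving this spoke. It has a neighbour $C_{i+1}\notin\{C_1,\dots,C_i\}$. Join $w_i$ through $U_{I_i}$ to a vertex $v_{i+1}\in C_{i+1}$.

Finally add the stems of $C_1$ and $C_q$. The path lengths between their ends on $P_2$ include a translate of $A_{q-1}$. Since $k/s=O(k^{0.01})$, (2) gives $|A_{q-1}|\ge k$. We have found another handle, disjoint from the earlier ones. This proves the claim.

**Step 4: closing the handles.** Choose a $P_2$-ear in each of the $M$ handles. By Lemma 7, these ears and $P_2$ contain $\Omega(M/\ell)$ disjoint cycles. To each cycle add one handle whose chosen ear it contains. The resulting subgraphs are disjoint and rich. Hence
$$\nu(G)=\Omega(M/\ell)=\Omega(jk^{0.7}/\ell^6),$$
which contradicts $\nu(G)<j\sqrt k$. ∎

## 8. Proof of Proposition 11

We keep the set-up of Section 7.

### An expander made of mostly cheap links

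For each $V\subseteq W_1$ of size $n/2$, use Lemma 9 to fix a family $\mathcal L_V$ of $n/2$ disjoint links from $V$ to $W_2$. For a partition $(V,V')$ of $W_1$ into equal halves, match $v\in V$ with $v'\in V'$ when their links in $\mathcal L_V$ and $\mathcal L_{V'}$ have the same end in $W_2$.

By (T5), some $D=O(\ell^2)$ of these matchings form a $D$-regular multigraph $\Gamma$ on $W_1$ in which at least $|U|/2$ edges leave every set $U$ with $|U|\le n/2$. These matchings involve $2D$ families of links. Each edge of $\Gamma$ corresponds to two links, whose union is connected and contains both ends of the edge.

Treat each of the $2D$ families as follows. While at least $m$ of its links remain, apply Lemma 13 to $m$ of them, record the set $X$, and set aside the at least $m/100$ links that the lemma provides. This takes $O(\ell^5)$ rounds per family. The union $X^*$ of all recorded sets therefore has size $O(\ell^7x)=O(m)$.

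Call a link $Q$ *cheap* if $r(X^*\cup Q)<r(X^*)+\sigma$. By submodularity, every link that was set aside is cheap. So each family has fewer than $m$ links that are not cheap. Submodularity also gives
$$r(Q_1\cup\dots\cup Q_u)\le|X^*|+u\sigma\qquad\text{for cheap links }Q_1,\dots,Q_u.\tag{4}$$

### Routing

We will construct at most $4jp$ disjoint paths in $H$, called *routes*, one at a time. Each route lies in the union of $O(\ell^3)$ cheap links, which are then declared *used*. An edge of $\Gamma$ is *live* if both of its links are cheap and disjoint from all used links. Otherwise it is *dead*.

At any time, $O(j\ell^4)$ links have been used. By (4), their union has rank $O(m+j\ell^4\sigma)=O(m)$. Hence
$$\text{some $Y\subseteq H$ with $|Y|=O(m)$ has $\gamma(Y)$ disjoint from all used links.}\tag{5}$$
By (3), at most $2|Y|$ links in each family meet a used link. So there are $O(Dm)=O(n/\ell^3)$ dead edges.

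We now use a standard pruning argument for expanders. Maintain a set $B\subseteq W_1$ that is inclusion-maximal subject to two conditions: $|B|\le n/2$, and at most $|B|/4$ live edges leave $B$. Dead edges never become live, so after each route we can update $B$ by enlarging it. At least $|B|/4$ dead edges leave $B$, so at all times
$$|B|=O(n/\ell^3).\tag{6}$$
Call the vertices of $W_1\setminus B$ *good*.

Every non-empty set $U$ of at most $n/2$ good vertices sends at least $|U|/4$ live edges to the other good vertices. If $|U\cup B|\le n/2$, this follows from the maximality of $B$. Otherwise $|U|\ge n/3$, and the number of such edges is at least
$$|U|/2-O(n/\ell^3)-D|B|=|U|/2-O(n/\ell)\ge|U|/4.$$

Thus, in the graph of live edges on the good vertices, balls grow by a factor of at least $1+1/(4D)$ until they have more than $n/2$ vertices. Any two good vertices are therefore joined by a live path of length $O(D\log n)=O(\ell^3)$. The links of this path contain a route between the two vertices, disjoint from all earlier routes.

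So we may prescribe any two currently good vertices as the ends of the next route. In particular, no good vertex lies on an earlier route.

### Building the rich subgraphs

Recall that $|W_1|=6jpb$. Following the order of the feet, split $W_1$ into $2j$ *blocks*. Split each block into $p$ *segments*, and each segment into a left, a middle and a right *part* of $b$ vertices each.

Process the blocks in turn. Abandon the current block if, at any time while processing it, one of its parts has fewer than $b/2$ good vertices. The set $B$ only grows, and by (6) its size is $O(jb/\ell^2)<jb/2$. So fewer than $j$ blocks are abandoned.

We process a block using at most $2p$ routes. Each route is extended by the tails of its two ends, so that it becomes a $P_1$-ear. These ears are pairwise disjoint, since a tail meets $H$ only in its end.

1. For each $i=1,\dots,p$, route between good vertices of the left and right parts of segment $i$. With the subpath of $P_1$ between their feet, this forms a cycle $C_i$. The cycles are disjoint, and $C_i$ contains all feet of the middle part of segment $i$.

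2. Route between good vertices of the middle parts of segments $p$ and $1$. Call their feet $w_p\in C_p$ and $v_1\in C_1$. Put $A_0=\{0\}$.

3. For $i=1,\dots,p-1$, do the following. The middle part of segment $i$ has at least $b/2$ good vertices, and none has foot $v_i$. By Lemma 5, one of them has a foot $w_i$ such that $A_i=A_{i-1}+\Lambda(C_i;v_i,w_i)$ satisfies
$$|A_i|\ge|A_{i-1}|+\tfrac16\min(|A_{i-1}|,b/2).$$
Route from this vertex to a good vertex in the middle part of segment $i+1$, and call the foot of the latter $v_{i+1}$.

Suppose the block is completed. Its cycles are then joined in a ring, and the cycle lengths of their union with the connecting paths include a translate of $A_{p-1}$.

Each of the $p-1\ge17\ell$ steps multiplies the size of the sumset by at least $7/6$ or adds at least $b/12$. So there are at least $5\ell$ steps of the first kind or at least $12\ell$ of the second. Since $(7/6)^5>2$ and $b\ell\ge k$, we get $|A_{p-1}|\ge k$ in either case. Each completed block therefore gives a rich subgraph.

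We have found at least $j$ disjoint rich subgraphs. All their vertices in $H$ lie on used links. Take $Y$ from (5) at the end of the process and put $Z=S\cup Y$. Then $|Z|\le N+O(m)<1000jk$, and all these subgraphs avoid $\gamma(Y)=\beta(Z)$. This proves Proposition 11, and completes the proofs of Theorems 1 and 2. ∎

## References

1. E. Birmelé, Tree-width and circumference of graphs, *J. Graph Theory* 43 (2003).
2. M. Bucić, L. Gishboliner, B. Sudakov, Cycles of many lengths in Hamiltonian graphs, *Forum Math. Sigma* 10 (2022).
3. C. Chekuri, J. Chuzhoy, Degree-3 treewidth sparsifiers, *Proc. SODA* 2015; arXiv:1410.1016.
4. C. Chekuri, N. Korula, A graph reduction step preserving element-connectivity and applications, arXiv:0902.2795.
5. R. Diestel, T. R. Jensen, K. Yu. Gorbunov, C. Thomassen, Highly connected sets and the excluded grid theorem, *J. Combin. Theory Ser. B* 75 (1999).
6. P. Erdős, H. Heilbronn, On the addition of residue classes mod $p$, *Acta Arith.* 9 (1964).
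7. P. Erdős, L. Pósa, On independent circuits contained in a graph, *Canad. J. Math.* 17 (1965).
8. F. V. Fomin, S. Saurabh, D. M. Thilikos, Strengthening Erdős–Pósa property for minor-closed graph classes, *J. Graph Theory* 66 (2011).
9. J. P. Gollin, M. Gorsky, M. Hatzel, K. Hendrey, T. Huynh, C. McFarland, M. Sokołowski, S. Wiederrecht, P. Wollan, An Erdős–Pósa theorem for cycles and faces of distinct lengths, arXiv:2607.06869 (2026).
10. H. R. Hind, O. Oellermann, Menger-type results for three or more vertices, *Congr. Numer.* 113 (1996).
11. R. Khandekar, S. Rao, U. Vazirani, Graph partitioning using single commodity flows, *J. ACM* 56 (2009).
12. R. Rado, A theorem on independence relations, *Quart. J. Math.* 13 (1942).
13. N. Robertson, P. D. Seymour, Graph minors. X. Obstructions to tree-decomposition, *J. Combin. Theory Ser. B* 52 (1991).
14. P. D. Seymour, R. Thomas, Graph searching and a min-max theorem for tree-width, *J. Combin. Theory Ser. B* 58 (1993).
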